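\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{S}^1}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Sym}{\mathrm{Sym}}

\title[Zeros of motivic period polynomials]{Period polynomials of motivic $L$-functions and their zeros off the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\M$ be a pure motive over $\Q$ of odd weight $w\geq3$, rank $d$ and conductor $N$ whose $L$-function comes from an algebraic tempered cuspidal symplectic representation of $\mathrm{GL}_d(\A_\Q)$. L\"obrich, Ma and Thorner attached to $\M$ a polynomial $p_\M$ built from the values $L(1,\M),\dots,L(w,\M)$, and they located its zeros when $N$ or $w$ is large in terms of $d$. We give results that are uniform in all parameters. The polynomial $p_\M$ never has more than $62$ zeros off the unit circle, and its zeros are equidistributed with discrepancy $O(1/w)$. Apart from finitely many $L$-functions in total, at most $12$ zeros lie off the circle, and these are real and negative. The bound $12$ is attained infinitely often, and the finite exceptional set is not empty. With no condition on the Hodge numbers, all zeros lie on the circle once $N^{1/d}$ exceeds an explicit constant that tends to $2\pi$ with $w$. When $w$ and $d$ are large and $N^{1/d}$ is bounded away from $2\pi$ from below, some zeros lie off it.
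\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $f$ be a newform of even weight $k\geq4$, level $N$ and trivial nebentypus, with completed $L$-function $\Lambda(s,f)$. After a change of variable and up to a constant factor, the period polynomial $\int_0^{i\infty}f(\tau)(\tau-z)^{k-2}d\tau$ becomes
\begin{equation}\label{eq:classical}
\sum_{j=0}^{k-2}\binom{k-2}{j}\Lambda(k-1-j,f)z^j .
\end{equation}
By the functional equation, its zeros are symmetric about the unit circle $\T$. The \emph{Riemann hypothesis for period polynomials} says that they all lie on $\T$. Following work of Conrey, Farmer and Imamo\u{g}lu \cite{CFI} on the odd part, it was proved by El-Guindy and Raji \cite{EGR} in level one and by Jin, Ma, Ono and Soundararajan \cite{JMOS} in general.

L\"obrich, Ma and Thorner \cite{LMT} carried the question over to higher rank. Let $\M$ be a pure motive over $\Q$ of weight $w=2m+1\geq3$, rank $d\geq 2$, conductor $N$ and Hodge numbers $h_0,\dots,h_m\geq0$. We call $\M$ \emph{admissible} if it satisfies their standing hypothesis, namely that $L(s,\M)$ is the $L$-function of an algebraic, tempered, cuspidal symplectic representation of $\mathrm{GL}_d(\A_\Q)$. Their generalization of \eqref{eq:classical} is
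\begin{equation}\label{eq:p}
p_\M(z):=\sum_{j=0}^{2m}\Big[\prod_{\nu=0}^m\binom{2m-\nu}{m-|m-j|}^{h_\nu}\Big]\Lambda(2m+1-j,\M)z^j .
\end{equation}
Write $E(\M)$ for the number of zeros of $p_\M$ off $\T$, counted with multiplicity, and put
\[
Z_k:=\Big(\frac{\zeta(k+1/2)}{\zeta(k+3/2)}\Big)^2,\qquad A_m:=\max_{1\leq k\leq m-1}\frac{2\pi Z_k}{m-k}.
\]
The main theorem of \cite{LMT} gives $E(\M)=0$ in two cases: when $m=1$ and $h_0\leq1$, and when $m\geq2$, $N>A_m^d$ and $2m^{h_m}\geq(1+1/m)^{h_0}$. If $d$ and $N$ are fixed and $m$ is large, it also bounds $E(\M)$ in terms of the number of zeros of a hypergeometric function in the unit disc. The range in which $d$ is large compared to $\log N$ is left open there.

Later work in higher rank has kept the single binomial coefficient of \eqref{eq:classical}. See Babei, Rolen and Wagner \cite{BRW} for Hilbert modular forms, Dicks and Xue \cite{DX} for symmetric powers, and Jin \cite{Jin} and the references there for entire functions with zeros in a strip. Those polynomials differ from \eqref{eq:p} when $d\geq4$, and we know of no improvement of \cite{LMT} for $p_\M$ itself. Our main result has no hypothesis on the weight, rank, conductor or Hodge numbers.

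\begin{theorem}\label{thm:main}
The following are true.
\begin{enumerate}
\item Every admissible $\M$ satisfies $E(\M)\leq62$. Each arc of $\T$ of length $\ell$ contains $m\ell/\pi+O(1)$ zeros of $p_\M$, with an absolute implied constant.
\item There is a finite set $\mathcal X$ of $L$-functions with the following property. If $\M$ is admissible and $L(s,\M)\notin\mathcal X$, then $E(\M)\leq12$, and every zero of $p_\M$ off $\T$ is real and negative.
\item Part (2) is best possible. There are admissible motives of arbitrarily large rank with $E(\M)=12$. There is also an admissible $\M$ with $E(\M)=14$ for which $p_\M$ has nonreal zeros off $\T$.
\end{enumerate}
\end{theorem}

\begin{remark}
A single set $\mathcal X$ serves for all weights, ranks and conductors. We do not determine it, and we do not determine the maximum of $E(\M)$, which lies between $14$ and $62$.
\end{remark}

We next ask when all of the zeros lie on $\T$. For $1\leq j\leq m$, let
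\begin{equation}\label{eq:kappa}
\kappa_j:=\frac{(2\pi/j)^{d/2}}{\sqrt N}\cdot\frac{L(2m+1-j,\M)}{L(2m+2-j,\M)} .
\end{equation}
Put $B_1:=64$, $B_2:=18$, and $B_m:=2\pi Z_{m-1}$ for $m\geq3$. Let $\varepsilon$ be the root number of $\M$.

\begin{theorem}\label{thm:RH}
Let $\M$ be admissible. If $\kappa_1<1$, then the zeros of $p_\M$ are simple and lie on $\T$. This is the case whenever $N>B_m^d$. As $N/B_m^d\to\infty$, each root of $z^{2m}=-\varepsilon$ is within $o(1/m)$ of a zero of $p_\M$.
\end{theorem}

We have $B_m\leq A_m$ for all $m\geq2$, so the Hodge inequality in \cite{LMT} can be dropped. Note that $B_m\to2\pi$. The next theorem shows that the barrier $N=(2\pi)^d$ met in \cite{LMT} is a feature of $p_\M$ and not of the method, and it counts the zeros that leave the circle below that barrier.

\begin{theorem}\label{thm:count}
Let $0<\alpha<1$, and let $\M$ be admissible with $m$ and $d$ both sufficiently large in terms of $\alpha$.
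\begin{enumerate}
\item If $|\kappa_j-1|\geq\alpha$ for $1\leq j\leq6$, then $E(\M)=2\,\#\{j\leq6:\kappa_j>1\}$.
\item If $|2\pi N^{-1/d}-j|\geq\alpha$ for $1\leq j\leq6$, then $E(\M)=2\lfloor2\pi N^{-1/d}\rfloor$.
\item If $\kappa_1\geq1+\alpha$, or if $N\leq(2\pi-\alpha)^d$, then $E(\M)>0$.
\end{enumerate}
\end{theorem}

For odd symmetric powers of newforms, \cite{LMT} treats squarefree levels at least $13$, as well as semistable elliptic curves. The automorphy assumed there is now a theorem of Newton and Thorne \cite{NT}, so the following statement is unconditional.

\begin{corollary}\label{cor:sym}
There is an absolute constant $n_0$ with the following property. Let $f$ be a non-CM newform of even weight, squarefree level $N_f$, trivial nebentypus and integral Fourier coefficients. If $n\geq n_0$ is odd, then
\[
E(\Sym^nf)=2\lfloor2\pi/N_f\rfloor .
\]
In particular, all zeros of $p_{\Sym^nf}$ lie on $\T$ if and only if $N_f\geq7$.
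\end{corollary}

The proofs have three main ingredients. The first is that the logarithms of the coefficients of $p_\M$ are concave in the \emph{square} of the distance to the middle index. The second is the bound $\rho_n\geq n^g$ for the $n$-th zero $-\rho_n$ of $\sum_ju^j/(j!)^g$. The third, needed only in weights $15$ to $21$, is the explicit formula for Rankin--Selberg $L$-functions as used by Chenevier \cite{Che}. The number $12$ arises as $2\lfloor2\pi\rfloor$.

Section \ref{sec:motivic} lists the facts about $L$-functions that we use, and Section \ref{sec:prelim} establishes the concavity. We prove Theorem \ref{thm:RH} in Section \ref{sec:N} and Theorem \ref{thm:main}(1) in Section \ref{sec:uniform}. Sections \ref{sec:m} and \ref{sec:d} contain the proofs of Theorem \ref{thm:main}(2) and Theorem \ref{thm:count}. Corollary \ref{cor:sym} and Theorem \ref{thm:main}(3) are proved in Section \ref{sec:examples}.

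\section{Motivic $L$-functions}\label{sec:motivic}

From now on $\M$ is admissible, and $g:=d/2=\sum_\nu h_\nu$. Let $\Pi$ be the unitary cuspidal representation with $L(s,\Pi)=L(s+w/2,\M)$. As in \cite{LMT}, this identification includes the conductor and the gamma factor.

\subsection{Analytic properties}
Since $\Pi$ is self-dual and tempered, there are numbers $c(n)\in[-1,1]$ such that
\begin{equation}\label{eq:euler}
\log L(s,\Pi)=d\sum_{n\geq2}\frac{\Lambda(n)c(n)}{n^s\log n}\qquad(\re s>1),
\end{equation}
where $\Lambda(n)$ is the von Mangoldt function. With $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$, put
\[
\Lambda(s,\M):=N^{s/2}L(s,\M)\prod_{\nu=0}^m\Gamma_\C(s-\nu)^{h_\nu},\qquad\xi(s):=\Lambda(m+1+s,\M).
\]
The function $\xi$ is entire of order one, it satisfies $\xi(-s)=\varepsilon\xi(s)$, and its zeros lie in the strip $|\re s|\leq1/2$ (see \cite[Chapter 5]{IK}). We have $\xi(k)>0$ for $k\geq1$ by \eqref{eq:euler}. Because $\Pi$ is symplectic, $\xi(0)\geq0$ by Lapid and Rallis \cite{LR}.

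By a theorem of Harish-Chandra, there are only finitely many algebraic cuspidal representations of $\mathrm{GL}_d(\A_\Q)$ with given weights and conductor (see \cite[Section 1.1]{Che}). So each triple $(m,d,N)$ accounts for only finitely many functions $L(s,\M)$.

\subsection{Rankin--Selberg $L$-functions}\label{sec:RS}
The completion of $L(s,\Pi\times\widetilde\Pi)$ is holomorphic apart from simple poles at $0$ and $1$. It satisfies a functional equation under $s\mapsto1-s$, and its zeros lie in $0\leq\re s\leq1$. Its gamma factor is
\[
\prod_{0\leq\nu,\nu'\leq m}\big(\Gamma_\C(s+|\nu-\nu'|)\,\Gamma_\C(s+w-\nu-\nu')\big)^{h_\nu h_{\nu'}} .
\]
Let $N'$ be its conductor, and write $-\frac{L'}{L}(s,\Pi\times\widetilde\Pi)=\sum_n\Lambda(n)b(n)n^{-s}$. Then
\begin{equation}\label{eq:RS}
N'\leq N^{2d},\qquad b(n)\geq d^2c(n)^2\quad\text{for all prime powers }n.
\end{equation}
The first bound is due to Bushnell and Henniart, and the second, at ramified primes, to Brumley. For all of this see \cite[Section 2]{ST}, in particular Lemma 2.2 and the proof of Lemma 2.1 there.

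\section{Preliminary Lemmas}\label{sec:prelim}

Let $\D$ be the open unit disc, and put $y:=2\pi N^{-1/d}\leq2\pi$. For $0\leq j\leq m$, let $a_j$ be the coefficient of $z^j$ in $p_\M$. Then
\begin{equation}\label{eq:aj}
a_j=\xi(m-j)\prod_{\nu}\binom{2m-\nu}{j}^{h_\nu}=C_\M\Big(\frac{y^j}{j!}\Big)^{g}L(2m+1-j,\M),
\end{equation}
where $C_\M>0$ is independent of $j$. Thus $a_0,\dots,a_{m-1}>0$, $a_m\geq0$, and $\kappa_j=a_j/a_{j-1}$. The functional equation gives
\[
p_\M=H+\varepsilon H^*,\qquad H(z):=\sum_{j=0}^{m-1}a_jz^j+\frac{a_m}{2}z^m,\qquad H^*(z):=z^{2m}H(1/z).
\]
In particular, $E(\M)$ is twice the number of zeros of $p_\M$ in $\D$.

Put $\tau_j:=g^{-1}\log\kappa_j$. We set $\tau_m=-\infty$ if $a_m=0$, and $\tau_{m+1}:=-\infty$ in all cases. If $k=m-j\geq1$, then \eqref{eq:euler} gives
\begin{equation}\label{eq:tau}
\tau_j=\log\frac yj+2\sum_{n\geq2}\Lambda(n)c(n)v_k(n),\qquad v_k(n):=\frac{1-1/n}{n^{k+1/2}\log n}.
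\end{equation}
Since $\log Z_k=2\sum_n\Lambda(n)v_k(n)$, the numbers $Z_k$ decrease to $1$, and
\begin{equation}\label{eq:tauZ}
|\tau_j-\log(y/j)|\leq\log Z_{m-j}\qquad(1\leq j\leq m-1).
\end{equation}
This is essentially \cite[Lemma 3.2]{LMT}. Numerically, $Z_1<3.793$, $Z_2<1.418$ and $\log Z_4<0.057$. As $\log(7/2\pi)>0.108$ and $\log(7/6)>0.154$, we obtain
\begin{equation}\label{eq:m11}
\tau_7<-0.05\quad\text{and}\quad\tau_j-\tau_{j+1}>0.03\quad(1\leq j\leq6)\qquad\text{if }m\geq11.
\end{equation}

The first lemma complements the monotonicity of $\xi$ used in \cite{JMOS,LMT}. The idea of checking such inequalities one Hadamard factor at a time comes from \cite{JMOS}.

\begin{lemma}\label{lem:concave}
For integers $k\geq0$ let $\sigma_k:=\frac1{2k+1}\log\frac{\xi(k+1)}{\xi(k)}$, with $\sigma_0=+\infty$ if $\xi(0)=0$. Then $\sigma_0\geq\sigma_1\geq\sigma_2\geq\cdots$.
\end{lemma}

\begin{proof}
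As $\xi$ is even or odd and has order one, $\xi(s)=Cs^r\prod(1-s^2/\rho^2)$, where the product is over the pairs $\pm\rho$ of nonzero zeros. Fix $\rho=\beta+i\gamma$ with $|\beta|\leq1/2$, allowing $\rho=0$, and let $\phi(t)=\log|t-\rho^2|$. It suffices to show that the slopes of $\phi$ over the intervals $[k^2,(k+1)^2]$ do not increase with $k$.

For $t\geq1$ we have
\[
\re(t-\rho^2)-|\im(t-\rho^2)|=t+(|\gamma|-|\beta|)^2-2\beta^2>0 .
\]
Hence $\phi''(t)=-\re\big((t-\rho^2)^{-2}\big)<0$, which settles the intervals with $k\geq1$.

It remains to compare $[0,1]$ with $[1,4]$, and here we may assume $R:=|\rho|^2>0$. We need $|1-\rho^2|^8\geq R^6|4-\rho^2|^2$. With $u=4\beta^2\in[0,1]$ we have $|t-\rho^2|^2=(t+R)^2-ut$, so the claim is
\[
\frac{((1+R)^2-u)^4}{(4+R)^2-4u}\geq R^6 .
\]
The left side decreases in $u$, because $(4+R)^2-4u>(1+R)^2-u>0$. At $u=1$ it equals $R^4(R+2)^3/(R+6)$, and $(R+2)^3>R^2(R+6)$.
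\end{proof}

\begin{lemma}\label{lem:slopes}
Let $D_j:=2(m-j)+1$. For $1\leq j<m$ we have
\begin{equation}\label{eq:slopes}
\frac{\tau_j}{D_j}\geq\frac{\tau_{j+1}}{D_{j+1}}+\frac{2}{3(m+1/2)^3}.
\end{equation}
Consequently, if $\kappa_j<1$ for some $j\leq m$, then $\kappa_i<1$ for $j\leq i\leq m$, and
\begin{equation}\label{eq:tail}
a_{j-1+n}\leq\kappa_j^{n/2}a_{j-1}\qquad(1\leq n\leq m-j+1).
\end{equation}
\end{lemma}

\begin{proof}
Put $b=m+1/2$ and $s=m-j+1/2=D_j/2$. The first expression in \eqref{eq:aj} gives
\begin{equation}\label{eq:omega}
\frac{\tau_j}{D_j}=\sum_\nu\frac{h_\nu}{g}\,\omega_\nu(s)-\frac{\sigma_{m-j}}{g},\qquad\omega_\nu(s):=\frac1{2s}\log\frac{b-\nu+s}{b-s}.
\end{equation}
For $0<s<b$ we have
\[
\omega_\nu(s)=\sum_{n\geq0}\frac{s^{2n}}{(2n+1)b^{2n+1}}-\frac1{2s}\log\frac{b+s}{b-\nu+s}.
\]
The subtracted term is a product of two nonnegative nonincreasing functions of $s$. Keeping only the term $n=1$, we get $\omega_\nu(s)-\omega_\nu(s-1)\geq(2s-1)/(3b^3)\geq2/(3b^3)$ for $s\geq3/2$. Together with Lemma \ref{lem:concave}, this proves \eqref{eq:slopes}.

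If $\tau_j<0$, it follows that $\tau_i\leq\tau_jD_i/D_j<0$ for $j\leq i\leq m$. The $D_i$ form a positive arithmetic progression, so $D_j+\dots+D_{j+n-1}\geq nD_j/2$. This gives \eqref{eq:tail}.
\end{proof}

We also need some standard facts on self-inversive polynomials (compare \cite{EGR,LS}).

\begin{lemma}\label{lem:zeros}
The following are true.
\begin{enumerate}
\item If $H$ has at most $J$ zeros in $\D$, then $E(\M)\leq2J$. If moreover $p_\M$ has at least $J-1$ zeros in $(-1,0)$, then all zeros of $p_\M$ off $\T$ are real and negative.
\item If $H$ has no zeros in $\overline\D$, then the zeros of $p_\M$ are simple and lie on $\T$.
\item The roots of $z^{2m}=\varepsilon$ cut $\T$ into $2m$ closed arcs. If $\re H$ has no zero on one of these arcs, then $p_\M$ has a zero in its interior.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $|H^*|=|H|$ on $\T$. Cancel the common zeros of $H$ and $H^*$ on $\T$ and apply Rouch\'e's theorem. This shows that $H+t\varepsilon H^*$ has at most $J$ zeros in $\D$ for $0\leq t<1$. By Hurwitz's theorem, so does $p_\M$. If $J-1$ of these zeros are real, then all are, since nonreal zeros come in pairs. Finally, $p_\M>0$ on $[0,1)$, and the zeros of $p_\M$ are stable under $z\mapsto1/z$.

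(2) Here $H^*/H$ is a Blaschke product of degree $2m$, so it takes the value $-\varepsilon$ at $2m$ distinct points of $\T$.

(3) Choose $\theta_0$ with $e^{2im\theta_0}=\varepsilon$. The function
\[
e^{-im(\theta-\theta_0)}p_\M(e^{i\theta})=2\re\big(e^{-im(\theta-\theta_0)}H(e^{i\theta})\big)
\]
is real, and at $\theta=\theta_0+l\pi/m$ it equals $2(-1)^l\re H(e^{i\theta})$. So it changes sign on the arc.
\end{proof}

\section{Proof of Theorem \ref{thm:RH}}\label{sec:N}

Suppose that $\kappa_1<1$. By Lemma \ref{lem:slopes}, the coefficients of $H$ are decreasing. We use the Enestr\"om--Kakeya argument. Write $(1-z)H(z)=a_0-\sum_{j\geq1}e_jz^j$, so that $e_j\geq0$, $e_1>0$ and $\sum e_j=a_0$. The only zero of the right side in $\overline\D$ is $z=1$, and $H(1)>0$. So $H$ has no zeros in $\overline\D$, and Lemma \ref{lem:zeros}(2) gives the first assertion.

Next we show that
\begin{equation}\label{eq:kappa1}
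\kappa_1\leq(B_m^d/N)^{1/6}\qquad\text{if }N>B_m^d .
\end{equation}
For $m\geq3$ this follows from \eqref{eq:tauZ}, which gives $\tau_1\leq\log(B_mN^{-1/d})$. For $m\leq2$ we pass to the value $\xi(m+1)$, which does not occur in $p_\M$. By \eqref{eq:euler},
\[
\frac{\xi(m+1)}{\xi(m)}\geq\prod_\nu\Big(\frac{2m+1-\nu}{yZ_m}\Big)^{h_\nu}.
\]
Since $\sigma_{m-1}\geq\sigma_m$, formula \eqref{eq:omega} yields
\[
\tau_1\leq\sum_\nu\frac{h_\nu}g\Big(\log(2m-\nu)-\frac{2m-1}{2m+1}\log\frac{2m+1-\nu}{yZ_m}\Big).
\]
The bracket is largest for $\nu=0$. Therefore
\[
\tau_1\leq\tfrac13\log\big(\tfrac83yZ_1\big)\quad(m=1),\qquad\tau_1\leq\tfrac35\log\big(\tfrac{4^{5/3}}5yZ_2\big)\quad(m=2).
\]
Since $2\pi\cdot\frac83Z_1<64$ and $2\pi\cdot\frac{4^{5/3}}5Z_2<18$, this proves \eqref{eq:kappa1}.

Finally, let $N/B_m^d\to\infty$. Then $\kappa_1\to0$, and \eqref{eq:tail} gives $H/a_0=1+o(1)$ uniformly on $\T$. By Lemma \ref{lem:zeros}(3), each of the $2m$ arcs contains a zero $z$ of $p_\M$. It satisfies $z^{2m}=-\varepsilon H(z)/\overline{H(z)}=-\varepsilon+o(1)$, so it is within $o(1/m)$ of the midpoint of its arc.\qed

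\section{Proof of Theorem \ref{thm:main}(1)}\label{sec:uniform}

\begin{lemma}\label{lem:growth}
For every admissible $\M$ we have $H(4)\leq\frac14e^{8\pi}H(1)$.
\end{lemma}

\begin{proof}
If $m\leq10$, the bound $H(4)\leq4^{10}H(1)$ suffices. Let $m\geq11$. By \eqref{eq:m11} and Lemma \ref{lem:slopes}, we have $a_6\geq a_7\geq\dots\geq a_m$. For $6\leq j\leq m-1$, \eqref{eq:tauZ} and the identity $\prod_{k\geq1}Z_k=\zeta(3/2)^2$ give
\[
\frac{a_j}{H(1)}\leq\frac{a_j}{a_6}\leq\Big(\frac{a_j}{a_6}\Big)^{1/g}\leq\zeta(3/2)^2\,\frac{6!}{(2\pi)^6}\cdot\frac{(2\pi)^j}{j!}<0.08\,\frac{(2\pi)^j}{j!}.
\]
The last term of $H(4)$ is at most twice the one before it. Hence $H(4)/H(1)\leq4^5+0.24e^{8\pi}<\frac14e^{8\pi}$.
\end{proof}

Let $z_1,\dots,z_J$ be the zeros of $H$ in $\D$. Divide $H$ by the corresponding Blaschke factors for the disc $|z|\leq4$. The maximum principle gives
\[
H(1)\leq H(4)\prod_{i=1}^J\frac{4|1-z_i|}{|16-\overline{z_i}|}\leq\Big(\frac8{17}\Big)^JH(4).
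\]
So $J\leq(8\pi-\log4)/\log(17/8)<32$, and $E(\M)\leq62$ by Lemma \ref{lem:zeros}(1).

Now let $U$ be the polynomial with $U(\frac12(z+z^{-1}))=\frac12(H(z)+H(z^{-1}))$. Every $u$ with $|u|\leq3/2$ has the form $\frac12(z+z^{-1})$ with $1\leq|z|\leq4$. Thus $|U|\leq H(4)$ on this disc, while $U(1)=H(1)$. The same argument shows that $U$ has $O(1)$ zeros in $[-1,1]$. Since $\re H(e^{i\theta})=U(\cos\theta)$, all but $O(1)$ of the $2m$ equal arcs in Lemma \ref{lem:zeros}(3) have a zero of $p_\M$ in their interior. Choose one zero in each such arc. As $p_\M$ has degree $2m$, only $O(1)$ zeros remain. This proves the assertion about arcs.\qed

\section{Proof of Theorem \ref{thm:main}(2) when $m$ is large}\label{sec:m}

As in \cite[Section 5]{LMT}, we compare $H$ with the entire function
\[
G(u):=\sum_{j\geq0}\frac{u^j}{(j!)^g}.
\]
If $g=1$, then $G$ has no zeros. If $g\geq2$, then $G$ has order $1/g<1$, so it has infinitely many zeros. By a classical theorem of Laguerre they are all real and negative (see \cite[Theorem 2]{BS}). We denote them by $-\rho_1\geq-\rho_2\geq\cdots$. Their simplicity is also known, even for real $g\geq2$ \cite{KM}, but it comes out of the argument below at no cost. What we need is a lower bound that is uniform in $g$.

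\begin{lemma}\label{lem:G}
If $g\geq2$, then the zeros of $G$ are simple, and $\rho_n\geq n^g$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Let $\vartheta=u\frac{d}{du}$, so that $\vartheta^gG=uG$. Let $\mathcal C$ be the class of transcendental entire functions of order less than one that have nonnegative Taylor coefficients, only real zeros, and at most a simple zero at $0$. Each $f\in\mathcal C$ is the product of its lowest order term and the factors $1+u/r_i$ with $r_i\neq0$, where $0\geq-r_1\geq-r_2\geq\cdots$ are its zeros. The theorems of Rolle and Hurwitz, applied to the partial products, show that $\vartheta f\in\mathcal C$. For $t>0$ we have
\begin{equation}\label{eq:logder}
\frac{\vartheta f}{f}(-t)=\sum_{i\geq1}\frac{t}{t-r_i},
\end{equation}
and this function of $t$ has negative derivative away from its poles.

It follows that if $\vartheta f$ has a zero of order $k\geq2$, then $f$ has a zero of order $k+1$ at the same point. A zero of $uG=\vartheta^gG$ of order $k\geq2$ would thus be a zero of $G$ of order $k+g$, which is absurd. So $G$, and hence every $\vartheta^iG$, has only simple zeros.

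Let $f\in\mathcal C$ have simple zeros. Let $f_n$ be the polynomial of degree $n$ obtained from $f$ by deleting the factors $1+u/r_i$ with $i>n$, and let $\lambda_n(f)$ be its leading coefficient. We claim that
\begin{equation}\label{eq:lambda}
\lambda_n(\vartheta f)\geq n\lambda_n(f).
\end{equation}
By \eqref{eq:logder}, the zeros of $\vartheta f$ are $0,-s_2,-s_3,\dots$ with $s_i\in(r_{i-1},r_i)$. Likewise the zeros of $\vartheta f_n$ are $0,-t_2,\dots,-t_n$ with $t_i\in(r_{i-1},r_i)$. The terms of \eqref{eq:logder} with $i>n$ are negative for $0<t<r_n$. So \eqref{eq:logder} is negative at $t_i$, and therefore $s_i<t_i$. Also $f'(0)\geq f_n'(0)$. Hence
\[
\lambda_n(\vartheta f)=\frac{f'(0)}{s_2\cdots s_n}\geq\frac{f_n'(0)}{t_2\cdots t_n}.
\]
The right side is the leading coefficient of $\vartheta f_n$, which is $n\lambda_n(f)$. This proves \eqref{eq:lambda}.

Applying \eqref{eq:lambda} $g$ times, we find $\rho_n\lambda_n(G)=\lambda_n(uG)=\lambda_n(\vartheta^gG)\geq n^g\lambda_n(G)$.
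\end{proof}

\begin{proposition}\label{prop:m}
Fix $d$ and $N$. If $m$ is sufficiently large, then $E(\M)\leq2\lfloor y\rfloor\leq12$, and all zeros of $p_\M$ off $\T$ are real and negative.
\end{proposition}

\begin{proof}
Consider any sequence of admissible motives of rank $d$ and conductor $N$ with $m\to\infty$. By \eqref{eq:euler}, $L(2m+1-j,\M)$ is at most $\zeta(3/2)^d$ for $j<m$, and it tends to $1$ for each fixed $j$. Also $a_m\leq a_{m-1}$ once $m\geq11$. By \eqref{eq:aj} and dominated convergence, $H(z)/C_\M\to G(y^gz)$ locally uniformly in $\C$. Since $|H^*(z)|\leq|z|^mH(1)$ in $\D$, we also have $p_\M(z)/C_\M\to G(y^gz)$ in $\D$.

Let $J$ be the number of zeros of $G(y^gz)$ in $\overline\D$. By Lemma \ref{lem:G}, $J\leq y$, and $G(y^gz)$ changes sign at least $J-1$ times in $(-1,0)$. (If $g=1$, then $J=0$.) For large $m$ it follows that $H$ has at most $J$ zeros in $\D$, by Hurwitz's theorem, and that $p_\M$ has at least $J-1$ zeros in $(-1,0)$. Now apply Lemma \ref{lem:zeros}(1).
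\end{proof}

\section{Proof of Theorem \ref{thm:main}(2) when $d$ is large}\label{sec:d}

\subsection{The position of the largest coefficient}
We first show that for large $d$ the coefficients $a_j$ decrease from $j=6$ on. For $7\leq m\leq10$ the bound \eqref{eq:tauZ} is too weak. The remedy is that a cuspidal representation of large rank cannot have both a small conductor and large values $c(n)$.

Let $t(w)$ be the minimum of
\[
\mathcal Q(x):=\sum_{0\leq i,j\leq w}x_ix_j\Big(\log\pi-\psi\Big(\frac{1+|i-j|}2\Big)\Big),\qquad\psi=\Gamma'/\Gamma,
\]
over all $x_0,\dots,x_w\geq0$ with sum $1$. Clearly $t(w)$ is nonincreasing in $w$. Chenevier \cite[Section 1.1, Table 1, and Section 2]{Che} determined the minimum $\log\mathrm r(w)$ of $\mathcal Q$ over all real vectors with sum $1$. In particular, $\mathrm r(14)=1.6082$ and $\mathrm r(23)=1.0167$ up to $10^{-4}$. Hence $t(14)>0.474$, and $t(w)>0$ for $w\leq23$.

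\begin{lemma}\label{lem:t}
We have $t(15)>0.38$ and $t(17)>0.2$.
\end{lemma}

\begin{proof}
It suffices to show that $t(w-1)\leq t(w)+(2\log2)/w$. Let $x$ attain $t(w)$. For $1\leq l\leq w$, form a vector with $w$ entries by replacing the two entries $x_{l-1},x_l$ with their sum. Two indices at distance $n\geq1$ move to distance $n-1$ for exactly $n$ values of $l$, and they keep their distance otherwise. Averaging $\mathcal Q$ over $l$ gives
\[
t(w-1)\leq t(w)+\frac1w\max_{n\geq1}\,n\Big(\psi\Big(\frac{n+1}2\Big)-\psi\Big(\frac n2\Big)\Big).
\]
The quantity being maximized equals $2n\int_0^1\frac{v^{n-1}}{1+v}dv=2\int_0^1\frac{du}{1+u^{1/n}}\leq2\log2$.
\end{proof}

\begin{lemma}\label{lem:seven}
If $m\geq7$ and $d$ exceeds an absolute constant, then $\tau_7<-0.001$.
\end{lemma}

\begin{proof}
By \eqref{eq:m11} we may fix $m\in\{7,8,9,10\}$ and let $d\to\infty$. We follow the method of Odlyzko, Serre and Poitou as it is used in \cite{Che}, but we keep the sum over primes.

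For $X>0$, let $F(u)=e^{-u^2/X}/\cosh(u/2)$ and $\Phi(s)=\int_\R F(u)e^{(s-1/2)u}du$. On the lines $\re s=0$ and $\re s=1$, the function $\re\Phi$ is the Fourier transform of a Gaussian. By the minimum principle, $\re\Phi\geq0$ on the strip between them. Put $x_\nu=x_{w-\nu}=h_\nu/d$ for $0\leq\nu\leq m$. By Section \ref{sec:RS}, the explicit formula \cite{Mes} for $L(s,\Pi\times\widetilde\Pi)$ reads
\[
\sum_\rho\Phi(\rho)+2\sum_{n\geq2}\frac{\Lambda(n)b(n)}{\sqrt n}F(\log n)=2\Phi(1)+\log N'-d^2\sum_{i,j}x_ix_j\big(\log2\pi-\psi_F(|i-j|)\big),
\]
where $\rho$ runs over the zeros of the completed function and
\[
\psi_F(n):=\int_0^\infty\Big(\frac{e^{-u}}u-\frac{F(u)e^{-(n+1/2)u}}{1-e^{-u}}\Big)du .
\]
As $X\to\infty$, we have $\psi_F(n)\to\log2+\psi(\frac{1+n}2)$ and $F(\log n)/\sqrt n\to2/(n+1)$. Discard the sum over zeros, insert \eqref{eq:RS}, and divide by $2d^2$. Let $X$ grow with $d$ so slowly that $\Phi(1)=o(d^2)$. For each fixed $Y$ we obtain
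\[
\frac{\log N}d\geq\frac{t(w)}2+2\sum_{n\leq Y}\frac{\Lambda(n)c(n)^2}{n+1}-o(1).
\]

Substitute this into \eqref{eq:tau}, and use $2cv-2c^2/(n+1)\leq(n+1)v^2/2$ for $n\leq Y$. The terms of \eqref{eq:tau} with $n>Y$ are uniformly small when $Y$ is large, because $|c(n)|\leq1$. Hence for $k=m-j\geq1$,
\begin{equation}\label{eq:limsup}
\tau_j\leq\log\frac{2\pi}j-\frac{t(w)}2+S_k+o(1),\qquad S_k:=\frac12\sum_{n\geq2}\frac{\Lambda(n)}{\log^2n}\cdot\frac{(n+1)(n-1)^2}{n^{2k+3}} .
\end{equation}
The terms of $S_1$ with $n\leq9$ add up to less than $0.122$. Every other nonzero term is at most $1/(2n^2\log11)$, where $n$ is odd and at least $11$, or is a power of $2$ and at least $16$. These terms add up to at most $(\frac1{20}+\frac1{192})/(2\log11)<0.012$. So $S_1<0.134$, and $S_k\leq S_1/4<0.034$ for $k\geq2$. Now \eqref{eq:limsup} and Lemma \ref{lem:t} give
\begin{align*}
\tau_7&\leq-0.108+0.034+o(1)&&(m=9,10),\\
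\tau_7&\leq-0.108-0.1+0.134+o(1)&&(m=8),\\
\tau_6&\leq0.047-0.19+0.134+o(1)=-0.009+o(1)&&(m=7).
\end{align*}
In the last case, $\tau_7\leq\tau_6/3$ by \eqref{eq:slopes}.
\end{proof}

\subsection{Locating the zeros}
Put $\delta:=1/14000$.

\begin{lemma}\label{lem:gap}
Let $1\leq j\leq\min(6,m-1)$. If $\tau_{j+1}\geq-7\delta$, then $\tau_j\geq\tau_{j+1}+7\delta$.
\end{lemma}

\begin{proof}
For $m\geq11$ use \eqref{eq:m11}. For $m\leq10$ the last term of \eqref{eq:slopes} exceeds $7\delta$. Since $D_j\geq3$ and $1<D_j/D_{j+1}\leq3$, we get
\[
\tau_j-\tau_{j+1}\geq\Big(\frac{D_j}{D_{j+1}}-1\Big)\tau_{j+1}+21\delta\geq7\delta.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:d}
There is an absolute constant $d_0$ such that the following holds when $d\geq d_0$. Let $J\geq0$ be least with $\tau_{J+1}<-\delta$. Then $J\leq6$, we have $2J-2\leq E(\M)\leq2J$, and all zeros of $p_\M$ off $\T$ are real and negative.
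\end{proposition}

\begin{proof}
Take $d_0$ so large that Lemma \ref{lem:seven} applies and $e^{-g\delta/2}\leq1/10$. Then $J\leq\min(m,6)$. If $J=0$, Theorem \ref{thm:RH} applies, so let $J\geq1$. By Lemmas \ref{lem:gap} and \ref{lem:slopes},
\begin{equation}\label{eq:shape}
\tau_j\geq\tau_{j+1}+7\delta\quad(1\leq j<J),\qquad\tau_J\geq-\delta,\qquad\tau_j<0\quad(j>J).
\end{equation}

We first bound the number of zeros of $H$. Put $\lambda=0$ if $\tau_J\geq\delta$, and $\lambda=2\delta$ otherwise. In the second case, Lemma \ref{lem:gap} forces $\tau_{J+1}\leq-6\delta$. So in both cases
\[
\tau_j+\lambda\geq\delta\quad(1\leq j\leq J),\qquad\tfrac12\tau_{J+1}+\lambda\leq-\tfrac12\delta .
\]
Let $r=e^{g\lambda}\geq1$. These inequalities and \eqref{eq:tail} give $a_ir^i\leq10^{-|i-J|}a_Jr^J$ for $0\leq i\leq m$. On $|z|=r$, the term of $H$ of degree $J$ has modulus at least $\frac12a_Jr^J$, and the other terms contribute at most $\frac29a_Jr^J$. By Rouch\'e's theorem, $H$ has exactly $J$ zeros in $|z|<r$, and so at most $J$ in $\D$.

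We now produce real zeros of $p_\M$. For $1\leq j<J$, let $r_j=e^{g(\delta-\tau_j)}$. By \eqref{eq:shape} we have $\tau_j\geq6\delta$ and $r_1<\dots<r_{J-1}<1/10$. Moreover, $\tau_i+\delta-\tau_j$ is at least $\delta$ for $i\leq j$ and at most $-5\delta$ for $i>j$. Hence $a_ir_j^i\leq10^{-|i-j|}a_jr_j^j$ for $0\leq i\leq m$. The remaining terms of $p_\M(-r_j)$ have modulus $a_ir_j^{2m-i}\leq a_ir_j^i/100$ with $i<m$. So the term of degree $j$ outweighs all the others together, and $(-1)^jp_\M(-r_j)>0$. Since $p_\M(0)>0$, there are at least $J-1$ zeros in $(-1,0)$. Lemma \ref{lem:zeros}(1) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
If $d\geq d_0$, use Proposition \ref{prop:d}. If $N>64^d$, use Theorem \ref{thm:RH}, noting that $B_m\leq64$ for all $m$. Finitely many pairs $(d,N)$ remain, and for each of them Proposition \ref{prop:m} covers all but finitely many $m$. By Harish-Chandra's theorem, the remaining triples $(m,d,N)$ give finitely many $L$-functions.
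\end{proof}

\subsection{Proof of Theorem \ref{thm:count}}
We may assume $m\geq11$. By \eqref{eq:m11}, as $d\to\infty$ we have $\kappa_7=o(1)$ and $\kappa_{j+1}/\kappa_j=o(1)$ for $1\leq j\leq6$, uniformly in all other parameters.

For (1), let $J=\#\{j\leq6:\kappa_j>1\}$. Theorem \ref{thm:RH} covers $J=0$, so let $J\geq1$. The ratios $a_{J-1}/a_J=1/\kappa_J$ and $a_{J+1}/a_J=\kappa_{J+1}$ are both at most $1/(1+\alpha)$, and their product is $o(1)$. So their sum is at most $1/(1+\alpha)+o(1)$. The coefficients $a_i$ with $i\leq J-2$ add up to $o(a_J)$. So do those with $i\geq J+2$, by \eqref{eq:tail} with $j=\min(J+2,7)$. Thus for large $d$,
\[
\sum_{0\leq i\leq m,\ i\neq J}a_i\leq(1-\alpha/3)a_J .
\]
By Rouch\'e's theorem, $H$ has $J$ zeros in $\D$, and so $E(\M)\leq2J$. Define $r\in(0,1)$ by $r^6=1-\alpha/6$. On $|z|=r$, the terms of $p_\M$ other than $a_Jz^J$ contribute at most $(1-\alpha/3+2r^m)a_J$. For large $m$ this is less than $a_Jr^J$. Hence $p_\M$ has $J$ zeros in $|z|<r$, and $E(\M)=2J$.

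For (2), note that by \eqref{eq:tauZ} we have $\tau_j=\log(y/j)+o(1)$ for $j\leq6$ as $m\to\infty$, uniformly in $d$ and $N$. So $\tau_j$ has the sign of $y-j$ and is bounded away from $0$. Since $\kappa_j=e^{g\tau_j}$, part (1) applies for large $d$.

For (3), the same estimate shows that $N\leq(2\pi-\alpha)^d$ implies $\kappa_1\geq1+\alpha$. So assume the latter. If (1) applies, then $E(\M)\geq2$. Otherwise $\kappa_j>1-\alpha$ for some $2\leq j\leq6$, and then $\tau_1>\tau_2\geq-\delta$ for large $d$. In that case $J\geq2$ in Proposition \ref{prop:d}, and again $E(\M)\geq2$.\qed

\section{Symmetric Powers and the Proof of Theorem \ref{thm:main}(3)}\label{sec:examples}

\subsection{Proof of Corollary \ref{cor:sym}}
Let $f$ have weight $k$. By \cite[Theorem A]{NT}, every symmetric power of the non-CM newform $f$ is regular algebraic, cuspidal and automorphic. It is tempered by Deligne's bound and because $f$ is a twist of the Steinberg representation at each prime dividing $N_f$. For odd $n$ we have, in the unitary normalization and up to finitely many Euler factors,
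\[
L(s,\wedge^2\Sym^nf)=\zeta(s)\prod_{j=1}^{(n-1)/2}L(s,\Sym^{4j}f).
\]
This has a pole at $s=1$, since cuspidal $L$-functions do not vanish there. So $\Sym^nf$ is admissible for odd $n\geq3$. It has weight $n(k-1)$, rank $n+1$ and conductor $N_f^n$ (see \cite[Section 6]{LMT}). Hence $m$ and $d$ both tend to infinity with $n$, uniformly in $f$, and $y=2\pi N_f^{-n/(n+1)}$.

If $N_f\geq7$, then $y\leq2\pi\cdot7^{-n/(n+1)}<0.95$ for large $n$. If $N_f\leq6$, then $y$ tends to $2\pi/N_f$, which is not an integer. In both cases the corollary follows from Theorem \ref{thm:count}(2).\qed

\subsection{Proof of Theorem \ref{thm:main}(3)}
Let $\Delta$ be the normalized cusp form of weight $12$ and level one. Corollary \ref{cor:sym} gives $E(\Sym^n\Delta)=12$ for all large odd $n$.

For the second assertion, let $\M$ be the Tate twist of the motive of $\Delta$ with $L(s,\M)=L(s-3,\Delta)$. It is admissible, with $m=8$, $d=2$, $N=1$ and $\varepsilon=1$, and its only nonzero Hodge number is $h_3=1$. By \eqref{eq:aj}, $a_j/C_\M=(2\pi)^jL(14-j,\Delta)/j!$. The values of $L(s,\Delta)$ that we need are as follows, up to $10^{-6}$.
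\[
\begin{array}{c|ccccc}
s&6&7&8&9&10\\\hline
L(s,\Delta)&0.792123&0.877354&0.930707&0.962126&0.979809
\end{array}
\]
\[
\begin{array}{c|cccc}
s&11&12&13&14\\\hline
L(s,\Delta)&0.989433&0.994544&0.997210&0.998583
\end{array}
\]
Write $p_\M(z)=C_\M z^8W(z+z^{-1})$. With an error of less than $0.1$ in each coefficient,
\begin{align*}
W(u)&\approx u^8+6.3u^7+11.6u^6-3.0u^5-34.2u^4-38.3u^3-14.3u^2-7.6u-21.4,\\
W(t-1)&\approx t^8-1.7t^7-4.3t^6+2.8t^5+5.8t^4-0.6t^3-4.0t^2-5.9t-14.6 .
\end{align*}
By Descartes' rule of signs, $W$ has exactly one positive root, and it is simple. It lies in $(0,2)$, because $W(0)<0$ and $p_\M(1)>0$. For $-1\leq t\leq1$ we have $t^8-1.7t^7-4.3t^6\leq0$ and $5.8t^4-4.0t^2\leq1.8$. Allowing $0.9$ for the errors, we get
\[
W(t-1)\leq2.8+1.8+0.6+5.9-14.6+0.9<0 .
\]
So $W$ has no root in $[-2,0]$. Thus $p_\M$ has exactly two of its sixteen zeros on $\T$, and $E(\M)=14$.

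If these fourteen zeros were all real, then $W$ would have seven roots below $-2$, and the sum of its roots would be less than $-12$. But this sum is $-a_1/a_0>-7$. Hence $p_\M$ has nonreal zeros off $\T$.\qed

\end{document}
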